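\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tf}{\mathcal{TF}}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Kulikov's problem without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
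Let $T$ be an abelian group. Shelah and Str\"ungmann constructed a model of GCH in which, for a wide range of $T$ and of regular cardinals $\lambda$, the torsion-free groups $G$ with $|G|\le\lambda$ and $\Ext(G,T)=0$ have no universal member. We give a direct proof of their theorem in full generality. The groups are added by forcing with small free groups, and one argument covers inaccessible cardinals, successors of regular cardinals and successors of singular cardinals. Ladder systems, stationary sets and diamonds are not used.
\end{abstract}

\maketitle

\section{Introduction}

A member of a class of structures is universal if it contains a copy of every other member. Whether such a member exists is a basic test of how varied the class is. Here the class is $\tf_\lambda(T)$, which consists of the torsion-free abelian groups $G$ of cardinality at most $\lambda$ with $\Ext(G,T)=0$. Kulikov \cite[Question 1.66]{KN} asked whether it has a universal member whenever $T$ is torsion and $\lambda$ is uncountable. If $T$ is cotorsion, that is, if $\Ext(\Q,T)=0$, then $\Q^{(\lambda)}$ is universal. So the question concerns the remaining groups $T$.

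Assuming $V=L$, Str\"ungmann \cite{St} gave a positive answer for torsion groups with only finitely many non-trivial bounded primary components. Shelah and Str\"ungmann \cite{SS} then showed that every model of GCH has a class forcing extension, with the same cardinals and with GCH, in which the answer is negative for many $T$ and $\lambda$. Their proof, the only one we know, forces uniformization for ladder systems on $\lambda^+$ non-reflecting stationary sets, together with diamond on sets outside the ideal they generate. It rests on Shelah's iteration theory for $({<}\lambda)$-supports \cite{S4,S5}, which treats the different kinds of regular cardinals separately. The ladder systems are turned into groups by a construction from \cite{ES1}. At successors of regular cardinals, a stronger uniformization principle has to be derived first.

In this paper we prove their main result \cite[Theorem 6.3]{SS}, as Theorem \ref{main} below, and recover its corollaries. Our model is different from theirs, and their combinatorial principles \cite[Theorem 5.1]{SS} are neither needed nor reproved. We force the groups and the required homomorphisms directly. A condition records a \emph{basis} of each of its free groups, so conditions can be compared by plain inclusion. Inclusion is closed under short unions and suffices to meet dense sets. As a result, a single construction (Proposition \ref{key}) replaces both the iteration theory and the uniformization. Beyond basic forcing, we quote only standard facts about Easton iterations.

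Several ingredients are borrowed. Forcing with partial splittings goes back to Shelah \cite{S1}. So does the algebraic step in Lemma \ref{kill}, familiar from diamond arguments \cite[XII.1]{EM}. Trees of conditions are Shelah's method \cite{S2,S3,S4,S5}, and Lemma \ref{tree} is the analogue for our forcing of \cite[Claim 2.6]{S5}. Eklof and Shelah \cite{ES2} add a group by means of generic ladders and then force it to be Whitehead. Generic witnesses to $\Ext\ne0$ appear, for example, in \cite{BLS}. The passage from one cardinal to all cardinals follows \cite{ES1,SS}.

All groups are abelian. We write $q\le p$ when $q$ is the stronger condition. Our general references are \cite{EM,Fu,J}. Numbered references to \cite{RW,S5,SS} are to the arXiv versions.

\section{$\lambda$-universal groups}

This section fixes notation and expresses $\Ext$ in terms of lifts. Throughout, $\lambda$ is an uncountable regular cardinal, \emph{small} means of cardinality less than $\lambda$, and $X=\Q^{(\lambda)}$. Every torsion-free group of cardinality at most $\lambda$ embeds into $X$. For $b\subseteq X$, we write $\gen b$ for the subgroup and $\Q b$ for the subspace generated by $b$.

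\begin{definition}
A group $U\in\tf_\lambda(T)$ is \emph{$\lambda$-universal for $T$} if every member of $\tf_\lambda(T)$ embeds into $U$.
\end{definition}

A \emph{resolution} of $T$ is an exact sequence
\[ 0\longrightarrow T\longrightarrow D\overset{\pi}{\longrightarrow} C\longrightarrow 0 \]
in which $D$, and hence $C$, is divisible. There is one with $|D|\le|T|+\aleph_0$. A \emph{lift} of a homomorphism $h:A\to C$ is a homomorphism $f:A\to D$ with $\pi f=h$. Since $\Ext(A,D)=0$, we have $\Ext(A,T)=0$ if and only if every $h:A\to C$ has a lift.

\begin{lemma}\label{kill}
Let $Y$ and $W$ be subgroups of $X$ with $\Ext(W/(W\cap Y),T)\ne0$. Let $k\in\Hom(Y,C)$, and let $g_0$ be a lift of $k\res(W\cap Y)$. Then $k$ extends to some $k'\in\Hom(X,C)$ such that no lift of $k'\res W$ extends $g_0$.
\end{lemma}

\begin{proof}
Choose $c\in\Hom(W,C)$ which vanishes on $W\cap Y$ but has no lift vanishing there. Extend $g_0$ to $g_1\in\Hom(W,D)$. The maps $k$ and $\pi g_1+c$ agree on $W\cap Y$, so they have a common extension $k'\in\Hom(X,C)$. If $g\supseteq g_0$ were a lift of $k'\res W$, then $g-g_1$ would be a lift of $c$ vanishing on $W\cap Y$.
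\end{proof}

\section{$(T,\lambda,\gamma)$-suitable groups}

From here on, $\gamma<\lambda$ is an infinite regular cardinal. The main theorem assumes the existence of a group of the following kind \cite[Definition 3.1]{SS}.

\begin{definition}\label{suitable}
Let $|T|<\lambda$. A group $G$ is \emph{$(T,\lambda,\gamma)$-suitable} if $\Ext(G,T)\ne0$ and $G\cong F/\bigcup_{i<\gamma}F_i$, where $F$ is free, the subgroups $F_i$ increase with $i$, each $F_i$ has rank at most $|i|+\aleph_0$, and each $F/F_i$ is free.
\end{definition}

Call a group of infinite cardinality $\kappa$ \emph{almost free} if its subgroups with fewer than $\kappa$ generators are free. With this convention $\Q$ is almost free. The next observation corresponds to \cite[Lemmas 3.2 and 3.3]{SS}.

\begin{lemma}\label{almostfree}
If $|T|<\lambda$ and $G$ is almost free of cardinality $\gamma$ with $\Ext(G,T)\neq0$, then $G$ is $(T,\lambda,\gamma)$-suitable.
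\end{lemma}

\begin{proof}
Write $G=F/K$ with $F$ free on $\{y_l:l<\gamma\}$, and put $F_i=K\cap\gen{y_l:l<i}$. Then $F/F_i$ is the direct sum of a free group and a subgroup of $G$ with fewer than $\gamma$ generators.
\end{proof}

We shall use suitability in the following form.

\begin{lemma}\label{normal}
If a torsion-free $(T,\lambda,\gamma)$-suitable group exists, then there are a free group $F$ of cardinality $\gamma$ and a subgroup $K$ with basis $\{u_j:j<\gamma\}$ such that
\begin{enumerate}
\item $\gen{u_l:l<j}$ is a direct summand of $F$ for every $j<\gamma$;
\item $F/K$ is torsion-free and $\Ext(F/K,T)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the given group. It embeds into a direct sum of copies of $\Q$, so $\Ext(\Q,T)\ne0$. For $\gamma=\omega$, take $F$ free on $\{y_n:n<\omega\}$ and $u_n=y_n-(n+1)y_{n+1}$. Then $F/K\cong\Q$, and $u_0,\dots,u_{n-1},y_n,y_{n+1},\dots$ is a basis of $F$ for each $n$.

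For $\gamma>\omega$, take $F$ and $K=\bigcup_iF_i$ from Definition \ref{suitable}. Every subset of $K$ of cardinality less than $\gamma$ lies in some $F_i$. As $G$ is not free, $K$ therefore has rank exactly $\gamma$. Let $\{u_j:j<\gamma\}$ be a basis of $K$. Each $\gen{u_l:l<j}$ is a summand of $K$ contained in some $F_i$. Hence it is a summand of $F_i$, and so of $F$. Finally, replace $F$ by a summand of cardinality $\gamma$ containing $K$. This only removes a free summand from $G$.
\end{proof}

The next lemma gives a second way to continue a chain of free groups, besides taking its union.

\begin{lemma}\label{twist}
Let $F$, $K$, $u_j$ be as in Lemma \ref{normal}. Let $\gen{b_j:j<\gamma}$ be an increasing sequence of small independent subsets of $X$ with union $b$, and let $x_j\in b_{j+1}\setminus b_j$. Then $F$ can be identified with a subgroup of $X$ so that $u_j=x_j$ for all $j$, $F\cap\Q b=K$, and the sum
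\[ B=\gen{b\setminus\{x_j:j<\gamma\}}\oplus F \]
is direct. Every $\gen{b_j}$ is a direct summand of the small free group $B$.
\end{lemma}

\begin{proof}
Extend the $u_j$ to a basis of $\Q\otimes F$. Send $u_j$ to $x_j$, and send the other basis vectors to vectors independent over $\Q b$. Then the sum is direct, and $F\cap\Q b=F\cap\Q K=K$ because $F/K$ is torsion-free. The last assertion follows from Lemma \ref{normal}(i), since $x_l\in b_j$ exactly when $l<j$.
\end{proof}

\section{The generic groups}\label{generic}

Assume GCH and fix $\lambda$. We define forcing notions $P_\alpha$ by recursion on $\alpha\le\lambda^+$, and put $P=P_{\lambda^+}$. Each ordinal below $\lambda^+$ is given one of two roles.
\begin{itemize}
\item A \emph{group index} $\eps$ carries a group $T_\eps$ and a resolution $\pi_\eps:D_\eps\to C_\eps$ of it, with $|D_\eps|\le\lambda$. It will add a subgroup $H_\eps$ of $X$ and a homomorphism $k_\eps:X\to C_\eps$.
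\item A \emph{lifting index} $i$ is \emph{attached} to a group index $\eps(i)<i$, and carries a $P_i$-name $\dot h_i$ for a homomorphism $H_{\eps(i)}\to C_{\eps(i)}$. It will add a lift of $h_i$.
\end{itemize}
The assignment of these data is specified after Lemma \ref{preserve}.

\begin{definition}\label{conditions}
A condition in $P_\alpha$ is a sequence $p=\gen{p(i):i<\alpha}$ with $p\res i\in P_i$ for all $i<\alpha$, subject to the following.
\begin{enumerate}
\item At a group index, $p(\eps)=(b^p_\eps,k^p_\eps)$, where $b^p_\eps$ is a small independent subset of $X$ and $k^p_\eps\in\Hom(\Q b^p_\eps,C_\eps)$.
\item At a lifting index $i$ attached to $\eps$, $p(i)$ is a function from a subset of $b^p_\eps$ to $D_\eps$, and $p\res i$ forces $\pi_\eps(p(i)(x))=\dot h_i(x)$ for every $x\in\dom p(i)$. We write $\bar p(i)$ for the induced homomorphism on $\gen{\dom p(i)}$.
\item The \emph{support} of $p$, that is, the set of coordinates whose value is not the trivial one, $(\emptyset,0)$ or $\emptyset$, is small.
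\end{enumerate}
We put $q\le p$ if, at all coordinates, $\gen{b^p_\eps}$ is a direct summand of $\gen{b^q_\eps}$, $k^p_\eps\subseteq k^q_\eps$, and $\bar p(i)\subseteq\bar q(i)$. The group $H_\eps$ and the map $k_\eps$ are the unions of the $\gen{b^p_\eps}$ and of the $k^p_\eps$, for $p$ in the generic filter.
\end{definition}

For $\beta<\alpha$ we regard $P_\beta$ as a subset of $P_\alpha$ by appending trivial values. Write $p\subseteq q$, and say that $q$ \emph{enlarges} $p$, if $b^p_\eps\subseteq b^q_\eps$, $k^p_\eps\subseteq k^q_\eps$ and $p(i)\subseteq q(i)$ at all coordinates. This implies $q\le p$.

\begin{lemma}\label{basic}
Let $\alpha\le\lambda^+$.
\begin{enumerate}
\item If a small subset of $P_\alpha$ is linearly ordered by inclusion at each coordinate separately, then its coordinatewise union is a condition.
\item If $q\le p$ in $P_\alpha$, then there is $r\in P_\alpha$ with $p\subseteq r$ and $r\le q$. Thus every condition can be enlarged into any dense open set.
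\end{enumerate}
\end{lemma}

Part (i) applies to $\subseteq$-increasing sequences of length less than $\lambda$. It also shows that $r\cup p$ is a condition whenever $p\res\beta\subseteq r\in P_\beta$. We use these two cases freely.

\begin{proof}
(i) By induction on $i$, the restriction of the union to $i$ is a condition. It enlarges the restriction of each given condition, so it forces all the equations required at coordinate $i$.

(ii) We use induction on $\alpha$. Let $i<\alpha$ be a lifting index and $x\in b^q_{\eps(i)}\setminus\dom q(i)$. By the induction hypothesis, we can enlarge $q\res i$ in $P_i$ to decide $\dot h_i(x)$. Assigning to $x$ a preimage of the decided value, we enlarge $q$ so that $x\in\dom q(i)$. Do this for all such pairs $(i,x)$ with $i$ in the support of $q$, taking unions at limits, and repeat the process $\omega$ times. We may thus assume that $\dom q(i)=b^q_{\eps(i)}$ for every lifting index $i$ in the support of $q$.

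Now change bases. For each group index $\eps$, let $b^r_\eps$ be a basis of $\gen{b^q_\eps}$ containing $b^p_\eps$, and let $k^r_\eps=k^q_\eps$. For a lifting index $i$, let $r(i)=\bar q(i)\res b^r_{\eps(i)}$ if $i$ is in the support of $q$, and $r(i)=\emptyset$ otherwise. The groups and homomorphisms have not changed. So, by induction on $\beta\le\alpha$, the sequence $r\res\beta$ is a condition equivalent to $q\res\beta$. By construction $p\subseteq r$.
\end{proof}

Recall that a forcing is \emph{$\lambda$-strategically closed} if, when two players alternately choose the terms of a descending sequence, the player who moves at the even stages, including $0$ and the limits, has a strategy that allows play to continue at every stage below $\lambda$.

\begin{lemma}\label{preserve}
The forcing $P$ is $\lambda$-strategically closed, has cardinality at most $\lambda^+$, and satisfies the $\lambda^+$-chain condition. For $\beta<\alpha\le\lambda^+$, $P_\beta$ is a complete suborder of $P_\alpha$, and each $p\in P_\alpha$ is compatible with every extension of $p\res\beta$ in $P_\beta$.
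\end{lemma}

\begin{proof}
The even player keeps her moves $\subseteq$-increasing, by Lemma \ref{basic}(ii), and takes unions at limits. There are at most $\lambda^{<\lambda}=\lambda$ possible values at each coordinate, so $|P|\le\lambda^+$. By the $\Delta$-system lemma, among any $\lambda^+$ conditions there are two that agree on the intersection of their supports. Their union is a condition by Lemma \ref{basic}(i).

If $q\le p\res\beta$ in $P_\beta$, choose $r\le q$ in $P_\beta$ with $p\res\beta\subseteq r$. Then $r\cup p$ extends both $q$ and $p$. Since restriction preserves the order, completeness follows.
\end{proof}

Consequently $P$ adds no small subsets of $V$, and it preserves cofinalities and GCH. Also, every subset of $V$ of cardinality at most $\lambda$ in $V^P$ belongs to $V^{P_\alpha}$ for some $\alpha<\lambda^+$. There are only $\lambda^+$ resolutions, up to isomorphism, and $\lambda^+$ nice names to consider. So the usual bookkeeping arranges the following.
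\begin{itemize}
\item Every resolution in $V$ with $|D|\le\lambda$ is carried, up to isomorphism, by unboundedly many group indices.
\item If $T_\eps\ne0$, then every homomorphism $H_\eps\to C_\eps$ in $V^P$ equals $h_i$ for some $i$ attached to $\eps$. If $T_\eps=0$, then no index is attached to $\eps$.
\end{itemize}

\begin{lemma}\label{vanish}
In $V^P$, the map $k_\eps$ is defined on all of $X$, the group $H_\eps$ is almost free of cardinality $\lambda$, and $\Ext(H_\eps,T_\eps)=0$.
\end{lemma}

\begin{proof}
We can enlarge any $p$ so that $\Q b^p_\eps$ contains a given small subset of $X$. Moreover, $p$ forces $H_\eps\cap\Q b^p_\eps=\gen{b^p_\eps}$, because summands are pure. This gives the first two assertions. If $i$ is attached to $\eps$, then the proof of Lemma \ref{basic}(ii) shows that any element of $b^p_\eps$ can be put into $\dom p(i)$. So the union of the $\bar p(i)$ over the generic filter is defined on all of $H_\eps$, and it is a lift of $h_i$.
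\end{proof}

\section{The Forcing Theorem}

The plan is as follows. A candidate $U\subseteq X$ for a universal group appears before some group index $\eps$ with $T_\eps=T$. Suppose that $H_\eps$ embeds into $U$. We build a chain of conditions of length $\gamma$ with two different lower bounds. The first puts a copy of $F$ into $H_\eps$ as in Lemma \ref{twist}, and so forces a copy $W$ of $F$ into $U$. That $W\subseteq U$ is already forced by the coordinates below $\eps$. We keep those coordinates and switch to the second lower bound, the union of the chain. There we are still free to define $k_\eps$ on $W$ as in Lemma \ref{kill}, and this defeats a given lift of $k_\eps\res U$.

The restriction on the cardinals is
\begin{equation}\label{star}
|T|<\lambda,\text{ and if }\lambda=\mu^+\text{, then }\gamma=\cf(\mu)\text{ and either $\mu$ is regular or }|T|<\mu.
\end{equation}

\begin{theorem}\label{forcing}
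Assume GCH. There is a class forcing $\R$ preserving ZFC, cofinalities and GCH such that the following hold in $V^\R$ for every uncountable regular $\lambda$.
\begin{enumerate}
\item Suppose that $T$ and $\gamma$ satisfy \eqref{star} and that a torsion-free $(T,\lambda,\gamma)$-suitable group exists. Then for every $U\in\tf_\lambda(T)$ there is an almost free $H\in\tf_\lambda(T)$ that does not embed into $U$.
\item If $T$ is not cotorsion and $|T|\le\lambda$, then $\Ext(H,T)\ne0$ for some almost free group $H$ of cardinality $\lambda$.
\end{enumerate}
\end{theorem}

Part (ii) serves only to supply suitable groups in the corollaries. We first reduce the theorem to its version for one cardinal.

\begin{theorem}\label{local}
Assume GCH, and let $P$ be the forcing of Section \ref{generic} for $\lambda$. Then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{forcing} hold for $\lambda$ in $V^P$.
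\end{theorem}

\begin{proof}[Proof of Theorem \ref{forcing} from Theorem \ref{local}]
We may assume global choice, since it can be forced without adding sets. Let $\R$ be the Easton support iteration which at each uncountable regular $\lambda$ forces with $P$, as defined in the model reached so far. Let $\R_\kappa$ consist of the stages below the cardinal $\kappa$. We use two standard facts. First, if $\R_{\rho^+}$ has the $\rho^+$-chain condition and the later iterands are $\rho^+$-strategically closed, then so is the remainder of the iteration, up to any stage \cite[Section 7]{C}. Second, an Easton iteration preserves ZFC if for every $\rho$ some tail adds no $\rho$-sequences \cite[Lemma 10]{RW}.

We check by induction that $\R_\kappa$ preserves cofinalities and GCH. Successor steps follow from Lemma \ref{preserve}. Counting names along the induction, $\R_\kappa$ has a dense subset of size at most $\kappa^*$, where $\kappa^*=\kappa$ for regular $\kappa$ and $\kappa^*=\kappa^+$ for singular $\kappa$. Thus $\R_{\rho^+}$ has the $\rho^+$-chain condition for regular $\rho$, and later stages add no $\rho$-sequences.

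Let $\kappa$ be a limit cardinal. Every sequence of ordinals of length less than $\kappa$ added by $\R_\kappa$ appears at an earlier stage. So GCH holds below $\kappa$, and no regular cardinal acquires a new cofinality below $\kappa^*$. The size bound rules out any other change of cofinality and gives GCH from $\kappa^*$ on. For singular $\kappa$ we also have $2^\kappa=\kappa^{\cf(\kappa)}=\kappa^+$, since the middle term is computed at an earlier stage. This completes the induction.

Hence $\R$ preserves ZFC, cofinalities and GCH. By Lemma \ref{normal}, the suitable group in (i) may be taken to be small. So (i) and (ii) for $\lambda$ concern only sets of hereditary cardinality at most $\lambda$, and the stages after $\lambda$ add no such sets.
\end{proof}

We turn to Theorem \ref{local}. Fix a group index $\eps$, and omit the subscript $\eps$ from $T$, $D$, $C$, $\pi$, $H$, $k$, $b^p$ and $k^p$. Let $I$ be the set of lifting indices attached to $\eps$. For $z\subseteq I\times\gamma$ and a function $t\in T^z$, let $t|\alpha$ be the restriction of $t$ to the pairs $(i,l)$ with $i<\alpha$.

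\begin{definition}
A \emph{$z$-tree} is a family $\gen{p_t:t\in T^z}$ of conditions such that, for all $\alpha\le\lambda^+$, $s|\alpha=t|\alpha$ implies $p_s\res\alpha=p_t\res\alpha$.
\end{definition}

All members of a tree agree up to and including coordinate $\eps$. If $z\subseteq z'$, we regard a $z$-tree as a $z'$-tree by putting $p_t=p_{t\res z}$. Trees are enlarged member by member. The union of a $\subseteq$-increasing sequence of fewer than $\lambda$ many $z$-trees is a $z$-tree.

\begin{lemma}\label{tree}
Let $T^z$ be small, let $\alpha\le\lambda^+$, and let $O$ be dense and open in $P_\alpha$. Every $z$-tree can be enlarged, changing only coordinates below $\alpha$, to a $z$-tree with $p_t\res\alpha\in O$ for all $t$.
\end{lemma}

\begin{proof}
Consider one $s\in T^z$, and choose $r\in O$ with $p_s\res\alpha\subseteq r$. For each $t$, let $\beta_t$ be the largest $\beta\le\alpha$ with $t|\beta=s|\beta$. Replace $p_t$ by $(r\res\beta_t)\cup p_t$, which is a condition because $p_t\res\beta_t=p_s\res\beta_t$. The result is a tree, since $t|\beta=t'|\beta$ implies $\min(\beta_t,\beta)=\min(\beta_{t'},\beta)$. Now treat every $s$ in turn, taking unions at limits.
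\end{proof}

\begin{proposition}\label{key}
Assume \eqref{star} for $T=T_\eps$, and let $F$ and $K$ be as in Lemma \ref{normal}. Let $p_0\in P$, and let a dense open set $O(Y)\subseteq P$ be given for each small subspace $Y$ of $X$. Then there are a $\subseteq$-increasing sequence $\gen{p_j:j<\gamma}$ starting with $p_0$, with union $p$, a condition $q$, and a copy of $F$ in $X$ such that
\begin{enumerate}
\item $p_{j+1}\in O(\Q b^{p_j})$ for all $j<\gamma$;
\item $q\le p_j$ for all $j<\gamma$, and $p\res\eps\subseteq q\res\eps$;
\item $F\subseteq\gen{b^q}$ and $F\cap\Q b^p=K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The partial lifts along the chain will have to extend to $F$, but the maps $h_i\res F$ are not known while the chain is being built. So we build chains for all possible values of these lifts on the basis of $K$, and select one chain afterwards.

Let $\mu$ be the predecessor of $\lambda$ if there is one, and let $\mu=\lambda$ otherwise. By \eqref{star} and GCH:
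\begin{itemize}
\item $T^z$ is small whenever $|z|<\mu$;
\item $\gamma\le\cf(\mu)$, and every small set is the union of an increasing $\gamma$-sequence of sets of cardinality less than $\mu$.
\end{itemize}
Fix a function $\sigma:C\to D$ with $\pi\sigma=\mathrm{id}_C$.

\smallskip
\emph{Building the chains.} We construct increasing sets $a_j\subseteq I$ of cardinality less than $\mu$, and $\subseteq$-increasing $z_j$-trees $\gen{p^j_t}$, for $j<\gamma$, where
\[ z_j=\bigcup_{l<j}a_l\times(l+1). \]
Note that $|z_j|<\mu$. Start with the single condition $p_0$, and take unions at limits. Let $b_j$ be the common value of $b^{p^j_t}$.

Suppose that the $j$th tree is given. The set $S_j$ of those $i\in I$ that lie in the support of one of its members is small. Write it as an increasing union $\bigcup_{l<\gamma}S_{j,l}$ with $|S_{j,l}|<\mu$, and put $a_j=\bigcup_{l\le j}S_{l,j}$. Regard the tree as a $z_{j+1}$-tree, and enlarge it in three steps to obtain the next one.
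\begin{itemize}
\item[(A)] Choose $x_j\in X\setminus\Q b_j$. Add it to the basis at coordinate $\eps$ of all members, and extend the homomorphism there by $0$ on $\Q x_j$.
\item[(B)] Go through the $i\in a_j$ in increasing order, taking unions at limits. Use Lemma \ref{tree} to make the restriction of each member to $i$ decide $\dot h_i(x_l)$ for all $l\le j$. Coordinate $i$ is still $p^j_t(i)$ at this point. For each $l\le j$ with $x_l\notin\dom p^j_t(i)$, extend coordinate $i$ of the member indexed by $t$ by
\[ x_l\longmapsto\sigma(c)+t(i,l), \]
where $c$ is the value that this member has decided for $\dot h_i(x_l)$. The new coordinate depends only on $t|(i+1)$, so we still have a tree.
\item[(C)] Use Lemma \ref{tree} to put all members into $O(\Q b_j)$.
\end{itemize}

Put $a=\bigcup_ja_j=\bigcup_jS_j$ and $b=\bigcup_jb_j$. The conditions $p_t=\bigcup_jp^j_t$ form an $(a\times\gamma)$-tree. The union $S$ of their supports is small, because each of the $\gamma$ trees has fewer than $\lambda$ distinct members. Also $S\cap I=a$. Take $F\subseteq B\subseteq X$ from Lemma \ref{twist}, and let $b'$ be a basis of $B$.

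\smallskip
\emph{Selecting a chain.} By recursion on $\alpha$, for $\eps<\alpha\le\lambda^+$, we choose the part $t|\alpha$ of a function $t\in T^{a\times\gamma}$, and $\subseteq$-increasing conditions $q_\alpha\in P_\alpha$, such that
\begin{equation}\label{inv}
\begin{aligned}
&q_\alpha\le p^j_t\res\alpha &&\text{for all }j<\gamma,\\
&p_t(i)\subseteq q_\alpha(i) &&\text{for all }i\in\alpha\setminus(a\cup\{\eps\}).
\end{aligned}
\end{equation}
These requirements depend only on $t|\alpha$. Let $q_{\eps+1}$ be the common $p_t\res\eps$ followed by $(b',k')$, where $k'$ is any homomorphism extending the common $k^{p_t}$ to $\Q b'$. Then \eqref{inv} holds by Lemma \ref{twist}. At limits we take unions. This is legitimate because the condition will change only at steps $\alpha\in S$.

Suppose that $\alpha\notin a$. Then $p_t(\alpha)$ is already determined, and we append it to $q_\alpha$. To see that this gives a condition, we need only consider a lifting index $\alpha\in S$. Such an $\alpha$ is not attached to $\eps$. So the second line of \eqref{inv} gives $\dom p_t(\alpha)\subseteq b^{q_\alpha}_{\eps(\alpha)}$, and the first line shows that the required equations are forced.

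Suppose that $\alpha\in a$. Enlarge $q_\alpha$ in $P_\alpha$ so that it decides $\dot h_\alpha\res B$, with value $h$. By \eqref{inv}, however $t$ is continued, we shall have $\pi\circ p_t(\alpha)\subseteq h$, and the value $c$ used for $\alpha$ and $x_l$ in (B) is $h(x_l)$.

Let $j$ be least with $\alpha\in a_j$. The set $z_j$ contains no pair $(\alpha,l)$, so $p^j_t(\alpha)$ is already determined. The set $L=\{l:x_l\in\dom p^j_t(\alpha)\}$ is contained in $j$. Hence $\gen{x_l:l\in L}$ is a summand of the free group $F$, and $h\res F$ has a lift $f$ that agrees with $p^j_t(\alpha)$ at $x_l$ for all $l\in L$. Define
\[ t(\alpha,l)=f(x_l)-\sigma(h(x_l))\in T\qquad(l<\gamma). \]
Now $p_t(\alpha)$ is determined, and it agrees with $f$ at every $x_l$. For $l\in L$ this is the choice of $f$, and for $l\notin L$ it follows from step (B) at stage $\max(j,l)$. Extend $f$ to $B$ by sending each remaining $y\in b$ to $p_t(\alpha)(y)$ if this is defined, and to $\sigma(h(y))$ otherwise. Then $f$ is a lift of $h$ extending $p_t(\alpha)$. Appending $f\res b'$ gives a condition $q_{\alpha+1}$ satisfying \eqref{inv}.

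Finally, put $q=q_{\lambda^+}$ and $p_j=p^j_t$ for the selected $t$. Then (i) holds by (C), (ii) by \eqref{inv}, and (iii) by Lemma \ref{twist}, since $b'\subseteq b^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(i) In $V^P$, let $T$, $\gamma$ and $U$ be given, and take $F$ and $K$ from Lemma \ref{normal}. We may assume that $U\subseteq X$. Since no small subsets of $V$ are added, we may assume that $T$, $F$ and $K$ belong to $V$ and have the stated properties there. Choose a group index $\eps$ with $T_\eps=T$ and $U\in V^{P_\eps}$. By Lemma \ref{vanish}, it suffices to show that $H=H_\eps$ does not embed into $U$.

Suppose that $e:H\to U$ is an embedding. Since $\Ext(U,T)=0$, the map $k\res U$ has a lift $g$. Let $p_0$ force this about names $\dot U$, $\dot e$ and $\dot g$, where $\dot U$ is a $P_\eps$-name. We may assume that $\dot e$ always names an injective partial map from $X$ to $X$, and $\dot g$ a partial map from $X$ to $D$. For a small subspace $Y$, let $O(Y)$ consist of the conditions $r$ that decide $\dot g\res Y$ and force
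\[ \dot e[Y]\cup\dot e^{-1}[Y]\subseteq\Q b^r. \]
This set is open. It is dense because the small sets involved can be decided, and $b^r$ can then be enlarged.

Apply Proposition \ref{key}, and put $Y=\Q b^p=\bigcup_j\Q b^{p_j}$. There is a function $g_0\in V$ such that both $p$ and $q$, being below every $p_j$, force
\[ \dot g\res Y=g_0\qquad\text{and}\qquad(\forall x\in H)\ \bigl(x\in Y\iff\dot e(x)\in Y\bigr). \]
Enlarge $q$ so that it decides $\dot e\res F$, and let $W$ be the range of the decided map. Since $F\cap Y=K$, we have $W/(W\cap Y)\cong F/K$. Also $q$ forces $W\subseteq\dot U$. It follows that $g_0\res(W\cap Y)$ is a lift of $k^p\res(W\cap Y)$. As $\dot U$ is a $P_\eps$-name, it also follows, by Lemma \ref{preserve}, that $q\res\eps$ forces $W\subseteq\dot U$.

By Lemma \ref{kill}, there is $k'\supseteq k^p$ such that no lift of $k'\res W$ extends $g_0\res(W\cap Y)$. Choose a small independent set $b''\supseteq b^p$ with $W\subseteq\Q b''$. Enlarge $p$ to a condition $r$ by replacing $p\res\eps$ with $q\res\eps$, and $p(\eps)$ with $(b'',k'\res\Q b'')$. Then $r$ forces that $\dot g\res W$ is a lift of $k'\res W$ extending $g_0\res(W\cap Y)$. This lift is small and therefore belongs to $V$, a contradiction.

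\smallskip
(ii) In $V^P$, take a resolution $\pi:D\to C$ of $T$ with $|D|\le\lambda$. A divisible group is determined by countably many cardinals, so we may assume that $D,C\in V$. Choose a group index $\eps$ with $T_\eps=0$, $C_\eps=C$ and $\pi\in V^{P_\eps}$. We show that $k_\eps\res H_\eps$ has no lift with respect to $\pi$.

Otherwise, let $\dot\pi$ be a $P_\eps$-name for $\pi$, and let $p_0$ force that $\dot\pi$ is an epimorphism whose kernel is not cotorsion and that $\dot g$ is such a lift. Choose $p_0\subseteq p_1\subseteq\cdots$ so that $p_{n+1}$ decides $\dot g(x_n)$ for some $x_n\in b_\eps^{p_{n+1}}\setminus b_\eps^{p_n}$, and let $p$ be the union. Apply Lemma \ref{twist} with $\gamma=\omega$ and $F/K\cong\Q$, and let $b'$ be a basis of $B$. The decided values define $g_0\in\Hom(K,D)$.

The models $V$, $V^{P_\eps}$ and $V^P$ have the same small subsets of $V$. So $p\res\eps$ already forces the hypotheses of Lemma \ref{kill} for $\dot\pi$, $Y=\Q b^p_\eps$, $W=F$, $k^p_\eps$ and $g_0$. Hence there are $k'\in\Hom(\Q b',C)$ extending $k^p_\eps$, and $r\in P_\eps$ enlarging $p\res\eps$, such that $r$ forces that no lift of $k'\res F$ extends $g_0$.

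Obtain $q$ from $p$ by replacing $p\res\eps$ with $r$, and $p(\eps)$ with $(b',k')$. No lifting index is attached to $\eps$, so induction on $\alpha$ shows that $q\res\alpha$ is a condition below every $p_n\res\alpha$. But $q$ forces that the countable map $\dot g\res F$ is a lift of $k'\res F$ extending $g_0$, a contradiction.
\end{proof}

\section{Application to Kulikov's question}

We now read off the results of \cite[Section 6]{SS}. The mark $(V^\R)$ means that a statement holds in the model of ZFC and GCH given by Theorem \ref{forcing}.

\begin{theorem}[$V^\R$]\label{main}
Let $\gamma<\lambda$ be infinite regular cardinals, let $|T|<\lambda$, and suppose that a torsion-free $(T,\lambda,\gamma)$-suitable group exists. If $\lambda=\mu^+$, suppose also that $\gamma=\cf(\mu)$, and that $\mu$ is regular or $\lambda>2^{(|T|^\gamma)}$. Then no group is $\lambda$-universal for $T$.
\end{theorem}

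\begin{proof}
If $\mu^+>2^{(|T|^\gamma)}$, then $|T|<2^{|T|}\le\mu$. So \eqref{star} holds in every case, and Theorem \ref{forcing}(i) applies.
\end{proof}

\begin{corollary}[$V^\R$]\label{general}
Let $T$ be a group that is not cotorsion, and let $\lambda>|T|$ be regular. No group is $\lambda$-universal for $T$ in any of the following cases:
\begin{enumerate}
\item $\lambda$ is inaccessible;
\item $\lambda=\mu^+$ with $\mu$ regular;
\item $\lambda=\mu^+$ with $|T|<\mu$ and $\cf(\mu)=\omega$;
\item $\lambda=\mu^+$ with $|T|<\mu$, and some epimorphic image of $T$ of cardinality at most $\cf(\mu)$ is not cotorsion.
\end{enumerate}
In particular, this happens for arbitrarily large regular $\lambda$.
\end{corollary}

\begin{proof}
Let $\gamma=\omega$ in case (i), and $\gamma=\cf(\mu)$ otherwise. Then \eqref{star} holds, so by Theorem \ref{forcing}(i) and Lemma \ref{almostfree} it suffices to find an almost free $G$ of cardinality $\gamma$ with $\Ext(G,T)\ne0$. If $\gamma=\omega$, take $G=\Q$. Otherwise we are in case (ii) or (iv), and $T$ has an epimorphic image $T'$ of cardinality at most $\gamma$ that is not cotorsion. Theorem \ref{forcing}(ii), applied at $\gamma$, gives $G$ with $\Ext(G,T')\ne0$. Since $\Ext(G,T)$ maps onto $\Ext(G,T')$, this $G$ is as required.
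\end{proof}

\begin{corollary}[$V^\R$]
Let $T$ be a torsion group that is not cotorsion, and let $\lambda>|T|$ be regular. If $|T|$ is regular or $\lambda>|T|^+$, then no group is $\lambda$-universal for $T$.
\end{corollary}

\begin{proof}
By Corollary \ref{general}, it suffices to find a countable epimorphic image of $T$ that is not cotorsion. We argue as in \cite[Proposition 3.5]{SS}. A torsion group is cotorsion exactly when it is the direct sum of a bounded group and a divisible group \cite[Corollary 54.4]{Fu}. So a basic subgroup of $T$ is unbounded, since a bounded pure subgroup is a summand. A basic subgroup is also an epimorphic image of $T$ \cite[Theorem 36.1]{Fu}. Project it onto the sum of countably many of its cyclic summands, chosen with unbounded orders.
\end{proof}

\begin{remark}
The hypothesis $|T|<\lambda$, which is in force throughout \cite[Section 6]{SS} as well, cannot be omitted. Let $T=\bigoplus_{n\ge1}(\Z/n\Z)^{(\lambda)}$ and $U\in\tf_\lambda(T)$. Every torsion group of cardinality at most $\lambda$ is an image of $T$, and $U$ has a presentation with at most $\lambda$ relations. Hence $\Ext(U,T')=0$ for every torsion group $T'$. By Griffith's theorem \cite{G}, such a group $U$ is free. So $\Z^{(\lambda)}$ is $\lambda$-universal for this $T$, provably in ZFC.
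\end{remark}

\end{document}
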